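# Proportional Representation under Arbitrary Logical Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group has to decide a number of yes/no issues, and logical constraints rule out some combinations of answers. Ideally, voters who hold an $\alpha$ share of the weight get their way on an $\alpha$ share of the contested issues. This was known to be achievable under special constraints, such as transitivity. We determine how closely it can be achieved under *every* constraint, when ballots are feasible and unanimous decisions must be respected. Call two feasible outcomes neighbors if no third one lies between them, and let $\gamma$ be the largest number of issues on which two neighbors differ. We show that all groups can simultaneously receive their share up to an additive loss of $\gamma/2$, and that this bound is tight for every constraint. Consequently, strong proportional justified representation can always be satisfied if and only if the feasible outcomes form a well-graded family, and in this case it can even be satisfied with the Droop quota. Our main tool is a two-ballot theorem: every profile contains two voters such that each path between their ballots passes through an exactly proportional fractional outcome. It yields a simple rule that attains the optimal loss and runs in polynomial time given an oracle for the constraint.

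## 1 Introduction

When a town council revises its building code, it has to settle dozens of yes/no questions. If each one is decided by majority, a faction with 51% of the seats can win all of them. A fairer procedure would let a faction with 30% of the seats prevail on about 30% of the disputed questions. However, the questions are rarely independent: allowing taller buildings may require stricter fire rules, and two uses of the same plot may exclude each other. The council thus cannot simply divide the questions among its factions.

Decisions of this kind are the subject of *judgment aggregation* [List and Pettit, 2002; Endriss, 2016]. There is a set of binary issues and a *domain* of feasible outcomes, each voter reports a feasible outcome, and one feasible outcome has to be chosen. Many aggregation problems take this form.

- Rankings, partial orders, and clusterings are described by answers to questions about pairs of objects, subject to transitivity.
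- When stakeholders with different linear scoring models must agree on one model, the issues are the decisions on the cases at hand. An outcome is feasible if some linear model produces it.
- When a committee with quotas or a spanning tree is selected, the issues are the elements and the feasible outcomes are the bases of a matroid.

Without constraints, proportional decisions are well understood [Freeman et al., 2020; Skowron and Górecki, 2022]. With constraints, much less is known. Chingoma et al. [2024] ask to what extent proportionality can be ensured for interconnected issues, and they find that their axioms are always satisfiable only for restricted classes of constraints. On the other hand, Lederer [2025] proves that transitivity is no obstacle when aggregating rankings: every group can be given its proportional share of the pairwise comparisons, rounded down. These results leave open which constraints admit such a guarantee, and how much of it can be saved under the remaining ones.

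**Our Contribution.** We answer both questions. A group *wins* an issue if the outcome agrees on it with at least one of its members, and an issue is *contested* if not all voters agree on it. The *loss* of an outcome is the largest amount by which a group falls short of its proportional share of the contested issues. We require that outcomes follow the voters on all uncontested issues. Our results depend on a single parameter of the domain. Its *gap* $\gamma$ is the largest distance between two feasible outcomes with no feasible outcome strictly between them.

- We start with two voters, who can already force a loss of $\gamma/2$ (Proposition 1). We also compute the gap of several standard domains (Proposition 2).
- We then prove the two-ballot theorem (Theorem 1). Every profile contains two voters such that each path between their ballots contains a fractional outcome that is exactly proportional for *all* groups. The proof shows that the groups with the strongest complaints are subtrees of one tree on the voters.
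- Our main result is that the optimal loss of every domain is exactly $\gamma/2$ (Theorem 2). Hence, arbitrary electorates are no harder to represent than two voters of equal weight. The bound is attained by the *Pairwise Compromise rule*, which only inspects outcomes lying between two ballots.
- As a consequence, we characterize the domains on which strong proportional justified representation is always satisfiable: they are the well-graded ones (Theorem 3). On these domains, the axiom can be met with the more demanding Droop quota, which to our knowledge is new even for rankings. We also obtain exactly proportional lotteries over only two outcomes (Corollary 1).

Our guarantees concern the issues won by a group as a whole. For voters with identical ballots, they bound the satisfaction of each member. We do not claim individual guarantees for groups whose ballots differ.

**Related Work.** Lederer et al. [2024] introduced proportional rank aggregation and noted that it is an instance of deciding binary issues under constraints. The closest work to ours is that of Lederer [2025], who defines strong proportional justified representation for rankings and shows that it is satisfiable. We use his axiom, which builds on that of Sánchez-Fernández et al. [2017]. We also use his way of certifying it by payments that are computed with a maximum flow, a variant of priceability [Peters and Skowron, 2020]. His rules, and those of Aziz et al. [2026] for position-dependent utilities, construct a ranking from the top down and have no evident counterpart for other domains. Baharav et al. [2026] study proportional linear ranking rules and show that no fixed linear rule is proportional on every batch of items.

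For general constraints, Masařík et al. [2024] define axioms under which the entitlement of a group depends on the constraint. Chingoma et al. [2024] adapt extended justified representation and obtain multiplicative approximations for a class of constraints. These axioms concern individual members of cohesive groups and differ from ours. Our entitlements are the full proportional shares, and the constraint enters only through an additive term. Proportionality has also been studied in belief merging [Haret et al., 2020].

In discrete geometry, Cho et al. [2025] prove special cases of our Corollary 2 for uniform oriented matroids by topological methods. Finally, set systems whose members are subtrees of a common tree are known as hypertrees [Duchet, 1978; Flament, 1978; Slater, 1978], and maximum spanning trees are a standard way to find such a tree. We use this device but prove everything we need about it.

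## 2 Preliminaries

Let $E$ be a set of $m$ *issues*. An *outcome* is a vector in $\{0,1\}^E$, and a *domain* is a non-empty set $X\subseteq\{0,1\}^E$ of *feasible* outcomes. We also consider *fractional outcomes* $x\in[0,1]^E$, where $x_e$ is read as the probability of accepting issue $e$. Distances are measured by $d(x,y)=\sum_{e\in E}|x_e-y_e|$.

A *profile* consists of a set of voters $N=\{1,\dots,n\}$, where voter $i$ has a *ballot* $b_i\in X$ and a *weight* $\alpha_i>0$. The weights sum to $1$, and we write $\alpha(S)=\sum_{i\in S}\alpha_i$ for a group $S\subseteq N$.

A non-empty group $S$ is *divided* on an issue if two of its members answer it differently. We denote the set of these issues by $D(S)$ and let $\delta(S)=|D(S)|$. The *box* of $S$ consists of the fractional outcomes that follow $S$ wherever it is not divided:
$$\operatorname{box}(S)=\{x\in[0,1]^E : x_e=b_{i,e}\text{ for all }i\in S\text{ and }e\notin D(S)\}.$$
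Note that $\operatorname{box}(S)\subseteq \operatorname{box}(S')$ if $S\subseteq S'$. The issues in $D(N)$ are *contested*, and their number is $L=\delta(N)$. A fractional outcome is *unanimous* if it lies in $\operatorname{box}(N)$.

### 2.1 Proportionality Axioms

The *utility* of a group $S$ for $x\in[0,1]^E$ is
$$u(S,x)=\sum_{e\in D(N)}\Big(x_e\cdot\mathbf 1[b_{i,e}=1\text{ for some }i\in S]+(1-x_e)\cdot\mathbf 1[b_{i,e}=0\text{ for some }i\in S]\Big).$$
For an outcome, this is the number of contested issues that $S$ wins. For the mean of a lottery over outcomes, it is the expectation of this number. We will use four properties of $u$.

- **(U1)** It holds that $|u(S,x)-u(S,y)|\le d(x,y)$.
- **(U2)** The function $u(\cdot,x)$ is submodular and $u(\emptyset,x)=0$.
- **(U3)** If $x\in\operatorname{box}(S)$, then $u(S,x)=L$.
- **(U4)** On non-empty groups, $u(S,x)-\delta(S)$ is non-negative and does not increase when $S$ grows.

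Properties (U1) and (U3) are immediate, and (U2) holds because $u(\cdot,x)$ is a weighted coverage function. For (U4), fix $i\in S$ and observe that $u(S,x)-\delta(S)=\sum_{e\in D(N)\setminus D(S)}(1-|x_e-b_{i,e}|)$. Adding voters to $S$ only removes terms from this sum.

**Definition 1 (Loss).** The *loss* of a unanimous fractional outcome $x$ is $\max_{S\subseteq N}\big(\alpha(S)L-u(S,x)\big)$, and $x$ is *exactly proportional* if its loss is $0$. The *optimal loss* $\Lambda(X)$ of a domain $X$ is the least $\lambda$ such that every profile admits a unanimous feasible outcome with loss at most $\lambda$.

Counting only contested issues makes the requirement stronger. Indeed, if a unanimous outcome has loss $\lambda$, each non-empty group $S$ also wins the $m-L$ uncontested issues, and thus at least $\alpha(S)m-\lambda$ issues in total.

Since utilities for outcomes are integers, it is natural to round the shares. This gives the axiom of Lederer [2025], here applied to the contested issues, and a stronger variant.

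**Definition 2 (Strong Proportional Justified Representation).** A unanimous outcome $x$ satisfies *sPJR* if $u(S,x)\ge\lfloor\alpha(S)L\rfloor$ for all groups $S$. It satisfies *Droop-sPJR* if $u(S,x)\ge \ell$ for all groups $S$ and integers $\ell$ with $\alpha(S)>\ell/(L+1)$.

Droop-sPJR implies sPJR, as can be seen by choosing $\ell=\lfloor\alpha(S)L\rfloor$.

**Example 1.** There are six stages of a project, and a stage can only be accepted if all earlier ones are. The domain thus consists of the outcomes $y^0,\dots,y^6$, where $y^k$ accepts the first $k$ stages. Three voters of equal weight report $b_1=y^6$, $b_2=y^5$, and $b_3=y^0$, so $L=6$ and each voter has a share of two issues. The majority outcome $y^5$ gives voter 3 only one issue. The outcome $y^2$ gives every voter at least two issues, but the group $\{1,2\}$ wins only three instead of four. The exactly proportional outcomes are $y^3$ and $y^4$. In particular, no ballot is exactly proportional.

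## 3 Two Voters and the Gap of a Domain

We first identify an obstacle to proportionality. An outcome $z$ is *between* $x$ and $y$ if $z_e\in\{x_e,y_e\}$ for all issues $e$. It is *strictly between* them if, in addition, $z\notin\{x,y\}$.

**Definition 3 (Gap).** Two distinct feasible outcomes are *neighbors* if no feasible outcome is strictly between them. The *gap* $\gamma=\gamma(X)$ is the largest distance between two neighbors, and $\gamma=0$ if $|X|=1$.

A *chain* from $x$ to $y$ is a sequence of feasible outcomes $x=y_0,y_1,\dots,y_k=y$ in which consecutive outcomes are neighbors and every issue changes at most once. All its members are between $x$ and $y$, and $k\le m$. Any two feasible outcomes are joined by a chain. Indeed, if they are distinct and not neighbors, we pick a feasible outcome strictly between them and recurse on both parts.

Hence, $\gamma\le1$ if and only if any two feasible outcomes $x,y$ can be connected within $X$ by $d(x,y)$ changes of single issues. Such domains are called *well-graded* [Doignon and Falmagne, 1997].

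A large gap prevents two voters from compromising. The following observation extends a two-issue example of Chingoma et al. [2024].

**Proposition 1.** *For every domain with gap $\gamma\ge1$, there is a profile with two voters of weight $1/2$ and $L=\gamma$ in which every unanimous feasible outcome gives utility $0$ to one voter. In particular, $\Lambda(X)\ge\gamma/2$.*

*Proof.* Let the ballots be two neighbors at distance $\gamma$. A unanimous feasible outcome is between them and therefore equals one of them. The other voter wins no contested issue. ∎

The gap is often easy to compute.

**Proposition 2.** *The following domains have the stated gaps.*

1. *Rankings of at least two candidates, with one issue per pair: $\gamma=1$.*
2. *The outcomes $(\mathbf 1[\langle a_e,\theta\rangle>0])_{e\in E}$, where the vectors $a_e\in\mathbb R^p\setminus\{0\}$ are fixed and $\theta$ ranges over the points on none of the hyperplanes $a_e^\perp$: $\gamma$ is the largest number of issues that share a hyperplane.*
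3. *The bases of a matroid with at least two bases, with one issue per element: $\gamma=2$.*
4. *One or more independent premises together with their conjunction: $\gamma=2$.*
5. *Partitions of $k\ge2$ objects, with one issue per pair: $\gamma=\lfloor k^2/4\rfloor$.*

*Proof.* To prove $\gamma\le t$, it suffices to find for all distinct $x,y\in X$ a feasible $z\ne x$ between them with $d(x,z)\le t$.

(1) Swap two candidates that are adjacent in $x$ and ordered differently by $y$.

(2) Join parameter vectors of $x$ and $y$ by a segment, and perturb its ends so that it never meets two distinct hyperplanes at the same point. The first crossing yields $z$. Conversely, crossing a hyperplane at a generic point changes exactly the issues with this hyperplane. Their answers determine each other, so the outcomes on the two sides are neighbors.

(3) The upper bound is the exchange axiom, and distinct bases have distance at least $2$.

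(4) Reject a premise that only $x$ accepts or, if there is none, accept one that only $y$ accepts. Then update the conclusion. Conversely, accepting everything and rejecting exactly one premise and the conclusion are neighbors.

(5) If $y$ splits a class of $x$, cut this class in two along the classes of $y$. Otherwise, merge two classes of $x$ that lie in the same class of $y$. Either step changes at most $\lfloor k^2/4\rfloor$ pairs. Conversely, the partition with one class and a balanced partition with two classes are neighbors. ∎

Further well-graded domains are the partial orders, the interval orders, and the semiorders on a finite set, with one issue per ordered pair [Doignon and Falmagne, 1997].

## 4 Blocs and the Two-Ballot Theorem

We next show that gaps are the only obstacle. The main step is the following theorem, which does not refer to the domain at all.

**Theorem 1.** *In every profile, there are voters $i$ and $j$, possibly equal, such that every continuous path from $b_i$ to $b_j$ in $\operatorname{box}(\{i,j\})$ contains an exactly proportional fractional outcome.*

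To cover the Droop quota later, we work with a parameter $\beta\ge0$. Theorem 1 only needs $\beta=0$. We give voter $i$ the *budget* $w_i=\alpha_i(L+\beta)$ and write $w(S)=\sum_{i\in S}w_i$. The *shortfall* of a group at $x$ and the *surplus* of a non-empty group are
$$f_x(S)=w(S)-u(S,x)\qquad\text{and}\qquad s(S)=w(S)-\delta(S).$$
A group wins every issue on which it is divided, whatever the outcome. Its surplus is thus the part of its claim that is not met automatically.

**Definition 4 (Bloc).** A non-empty group $A$ is a *bloc* if $s(A)>0$ and $s(A')<s(A)$ for every group $A'\supsetneq A$.

We call a unanimous fractional outcome $x$ *deficient* if $\max_S f_x(S)>\beta$. For such an $x$, let $B(x)$ be the union of all groups that maximize $f_x$. Our first lemma shows that this group is a bloc.

**Lemma 1.** *Let $x$ be deficient. Then $B(x)$ maximizes $f_x$, it is a bloc, and $x\notin\operatorname{box}(B(x))$. Moreover, $B(x')\subseteq B(x)$ for all deficient $x'$ that are sufficiently close to $x$.*

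*Proof.* By (U2), $f_x$ is supermodular, so the union of two maximizers is a maximizer. Hence, $B=B(x)$ is the largest maximizer. It is non-empty because $f_x(B)>\beta\ge 0=f_x(\emptyset)$.

For non-empty $S$, we have $s(S)=f_x(S)+\big(u(S,x)-\delta(S)\big)$. By (U4), this gives $s(B)\ge f_x(B)>0$. If $A'\supsetneq B$, the first summand is strictly smaller for $A'$ than for $B$, and the second one is no larger by (U4). Thus, $s(A')<s(B)$ and $B$ is a bloc.

If $x\in\operatorname{box}(B)$, then (U3) yields $f_x(B)=w(B)-L\le\beta$, a contradiction. Finally, there are finitely many groups and each shortfall is continuous in $x$. Every maximizer of $f_{x'}$ therefore maximizes $f_x$ when $x'$ is close enough to $x$, and so it is contained in $B$. ∎

We now study how blocs can overlap. First, any two intersecting groups $A$ and $B$ satisfy
$$s(A\cup B)+s(A\cap B)\ge s(A)+s(B).\tag{1}$$
To see this, note that budgets are additive and fix an issue. If $A\cap B$ is divided on it, then so are both $A$ and $B$. If $A\cup B$ is divided on it, then so is at least one of $A$ and $B$, because they share a voter. Hence, $\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B)$.

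Second, blocs cannot be arranged in a circle. A *ring* is a sequence of groups $A_1,\dots,A_r$ with $r\ge3$ such that cyclically consecutive groups intersect and no voter belongs to three of the groups.

**Lemma 2.** *No ring consists of blocs.*

*Proof.* Let $A_1,\dots,A_r$ be a ring of blocs. Let $U$ be their union and $M$ the set of voters who belong to two of them. Every $A_j$ meets $M$. We claim that
$$(r-1)\sum_{j=1}^r s(A_j)\le\sum_{j=1}^r s(A_j\cup M)+(r-2)\,s(U).\tag{2}$$

The budget of a voter in $U\setminus M$ is counted $r-1$ times on both sides, and that of a voter in $M$ is counted $2r-2$ times on both sides. It thus remains to show that
$$(r-1)\sum_{j=1}^r\delta(A_j)\ge\sum_{j=1}^r\delta(A_j\cup M)+(r-2)\,\delta(U).$$
We verify this for each issue $e$ separately. Let $q$ be the number of groups $A_j$ that are divided on $e$, so that $e$ contributes $(r-1)q$ to the left side.

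*Case 1: $M$ is divided on $e$.* The issue contributes $2r-2$ to the right side, so we need that $q\ge2$. If $q\le 1$, we may rotate the indices so that none of $A_2,\dots,A_r$ is divided on $e$. Since consecutive groups intersect, all voters in $A_2\cup\dots\cup A_r$ then give the same answer. This set contains $M$, a contradiction.

*Case 2: $M$ is not divided on $e$.* Since each $A_j$ meets $M$, the group $A_j\cup M$ is divided on $e$ if and only if $A_j$ is. For the same reason, $U$ is divided on $e$ only if $q\ge1$. The contribution to the right side is therefore at most $q+(r-2)q=(r-1)q$.

This proves (2). Because the groups $A_j$ are blocs, we have $s(A_j\cup M)\le s(A_j)$ for all $j$ and $s(U)\le s(A_1)<\sum_j s(A_j)$. As $r\ge3$, the right side of (2) is then strictly smaller than the left side, a contradiction. ∎

These two facts force all blocs onto one tree.

**Lemma 3.** *There is a tree $T$ with vertex set $N$ in which every bloc induces a connected subgraph.*

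*Proof.* Define the *affinity* of two distinct voters by $\sigma(i,j)=\max\{s(S): i,j\in S\}$. Let $T$ be a spanning tree of the complete graph on $N$ with maximal total affinity. Suppose that a bloc $A$ is not connected in $T$, and choose two voters from different components of $T[A]$ at minimal distance in $T$. The tree path $v_0,v_1,\dots,v_k$ between them satisfies $k\ge2$, and its inner vertices are outside $A$. Let $\tau$ be the smallest affinity of an edge on this path.

Call two voters *equivalent* if they are equal or joined in the complete graph by a path whose affinities all exceed $\tau$. The voters $v_0$ and $v_k$ are not equivalent. Otherwise, we could delete an edge of affinity $\tau$ from their tree path and reconnect $T$ by an edge of larger affinity. In particular, $\tau\ge\sigma(v_0,v_k)\ge s(A)>0$.

For each $h\in\{1,\dots,k\}$, let $B_h$ be inclusion-maximal among the groups that contain $v_{h-1}$ and $v_h$ and have surplus $\sigma(v_{h-1},v_h)$. Then $s(B_h)\ge\tau>0$, and every strict superset of $B_h$ has a smaller surplus. Thus, $B_h$ is a bloc.

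Each $B_h$ contains an inner vertex of the path, so $A\cup B_h\supsetneq A$ and $s(A\cup B_h)<s(A)$. If $B_h$ meets $A$, inequality (1) therefore gives
$$s(A\cap B_h)\ge s(B_h)+s(A)-s(A\cup B_h)>\tau.$$
It follows that $A\cap B_h$ lies within a single equivalence class.

Call a sequence $C_1,\dots,C_q$ of groups from $\{B_1,\dots,B_k\}$ a *bridge* if consecutive groups intersect and the sets $A\cap C_1$ and $A\cap C_q$ are non-empty and lie in different equivalence classes. The sequence $B_1,\dots,B_k$ is a bridge, so we can choose a shortest one. It has the following properties.

- We have $q\ge2$ and $A\cap C_1\cap C_q=\emptyset$, because the two classes differ.
- Non-consecutive groups of the bridge are disjoint, as we could otherwise skip the groups between them.
- No $C_h$ with $1<h<q$ meets $A$. Otherwise, the class of $A\cap C_h$ would differ from that of $A\cap C_1$ or that of $A\cap C_q$, and we would get a shorter bridge.

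Hence, no voter belongs to three of the groups $A,C_1,\dots,C_q$. These groups form a ring of blocs, which contradicts Lemma 2. ∎

The tree tells us which two voters should compromise.

**Lemma 4.** *Suppose that all ballots are deficient. Then there are distinct voters $i,j$ and a partition of $N$ into two sides $N_i\ni i$ and $N_j\ni j$ with the following properties.*

1. *$B(b_i)\subseteq N_j$ and $B(b_j)\subseteq N_i$.*
2. *For every deficient $x\in\operatorname{box}(\{i,j\})$, the group $B(x)$ is contained in one side.*
3. *This side does not change along a continuous path of deficient points in $\operatorname{box}(\{i,j\})$.*

*Proof.* Let $T$ be the tree from Lemma 3. For every voter $v$, the bloc $B(b_v)$ does not contain $v$, because $b_v\notin\operatorname{box}(B(b_v))$ by Lemma 1. As this bloc is connected, it lies in one component of $T-v$. We let $v$ point to the edge that leads to this component.

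There are $n$ voters and $n-1$ edges, so some edge $ij$ is chosen by both of its endpoints. Let $N_i$ and $N_j$ be the vertex sets of the two components obtained by deleting it. This gives (1).

For (2), suppose that $B(x)$ meets both sides. Since it is connected in $T$, it contains $i$ and $j$. Then $x\in\operatorname{box}(\{i,j\})\subseteq\operatorname{box}(B(x))$, which contradicts Lemma 1.

Finally, the last claim of Lemma 1 shows that the side is locally constant along the path. Since an interval is connected, (3) follows. ∎

*Proof of Theorem 1.* Let $\beta=0$, so that a unanimous fractional outcome is deficient precisely if it is not exactly proportional. If some ballot $b_i$ is exactly proportional, we choose $j=i$. Otherwise, we take $i$ and $j$ from Lemma 4. By (1), the ends of any path from $b_i$ to $b_j$ in $\operatorname{box}(\{i,j\})$ are assigned to different sides. By (3), the path contains a point that is not deficient. ∎

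**Example 2.** In Example 1 with $\beta=0$, every voter has a budget of $2$. The surpluses of the pairs are $s(\{1,2\})=3$, $s(\{2,3\})=-1$, and $s(\{1,3\})=-2$, and $s(N)=0$. The blocs are $\{1,2\}$ and $\{3\}$, and we can choose the tree with edges $12$ and $23$. Since $B(b_1)=B(b_2)=\{3\}$ and $B(b_3)=\{1,2\}$, voters 2 and 3 point to the same edge. Indeed, the chain from $b_2$ to $b_3$ contains $y^4$ and $y^3$. The choice of the pair matters, as no point of $\operatorname{box}(\{1,2\})$ is exactly proportional.

## 5 The Pairwise Compromise Rule and the Optimal Loss

We now turn the results of Section 4 into a rule. To evaluate an outcome, we let the voters pay for the decisions they agree with, as Lederer [2025] does for rankings.

For a unanimous fractional outcome $x$, the network $G_x$ has a source, a sink, a vertex for each voter, and two vertices $(e,0)$ and $(e,1)$ for each contested issue $e$. Its edges are as follows.

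- The source is joined to each voter $i$ with capacity $w_i$.
- Each voter $i$ is joined to $(e,b_{i,e})$ with unbounded capacity, for every contested issue $e$.
- The vertices $(e,1)$ and $(e,0)$ are joined to the sink with capacities $x_e$ and $1-x_e$, respectively.

**Proposition 3.** *The budget left unspent by a maximum flow in $G_x$ is $\max_{S\subseteq N}f_x(S)$.*

*Proof.* Consider the cuts whose source side contains exactly the voters in $S$. The cheapest one adds only the out-neighbors of these voters to the source side. Its capacity is $w(N\setminus S)+u(S,x)=w(N)-f_x(S)$. The claim follows from the max-flow min-cut theorem. ∎

The *Pairwise Compromise rule* $\mathtt{PC}_\beta$ fixes an arbitrary chain between every two ballots. Among the ballots and the outcomes on these chains, it returns one that leaves the least budget unspent. All these outcomes are feasible and unanimous.

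To implement the rule, we use a *betweenness oracle*. Given two feasible outcomes, it returns a feasible outcome strictly between them or reports that none exists. A chain is found with $O(m)$ calls. For rational weights and rational $\beta$, the rule thus runs in polynomial time, using $O(n^2m)$ oracle calls and maximum flow computations. It does not need to compute the tree of Lemma 3.

**Theorem 2.** *Let $X$ be a domain with gap $\gamma$ and let $0\le\beta\le\gamma$. For every profile, the outcome $x$ of $\mathtt{PC}_\beta$ satisfies*
$$u(S,x)\ge\alpha(S)(L+\beta)-\frac{\gamma+\beta}{2}\qquad\text{for all }S\subseteq N.$$
*For no $X$ and $\beta$ can a rule that returns unanimous feasible outcomes guarantee a smaller additive term. In particular,*
$$\Lambda(X)=\gamma/2.$$

*Proof.* The claim is trivial if $\gamma=0$. For $\gamma\ge 1$, the profile of Proposition 1 shows that the additive term cannot be reduced: one voter has utility $0$ and budget $(\gamma+\beta)/2$.

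For the guarantee, let $\lambda=(\gamma+\beta)/2$ and note that $\lambda\ge\beta$. Suppose that the rule fails. By Proposition 3, every outcome $y$ that it inspects then satisfies $\max_Sf_y(S)>\lambda$ and is therefore deficient. In particular, all ballots are deficient, and we obtain voters $i,j$ and two sides from Lemma 4.

The chain between $b_i$ and $b_j$ lies in $\operatorname{box}(\{i,j\})$. By parts (1) and (2) of Lemma 4, it contains consecutive outcomes $y$ and $y'$ such that $S=B(y)$ and $S'=B(y')$ are contained in different sides. These two groups are disjoint.

Consider a point $z=(1-\theta)y+\theta y'$ with $\theta\in[0,1]$. Since $y$ and $y'$ are neighbors, we have $d(z,y)\le\theta\gamma$ and $d(z,y')\le(1-\theta)\gamma$. Using first (U2) and then (U1), we derive that
$$f_z(S\cup S')\ge f_z(S)+f_z(S')>(\lambda-\theta\gamma)+\big(\lambda-(1-\theta)\gamma\big)=\beta.$$
Hence, every point of the segment from $y$ to $y'$ is deficient. This contradicts part (3) of Lemma 4. The last claim of the theorem is the case $\beta=0$. ∎

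Together with Proposition 2, the theorem gives the optimal loss $1$ for matroid bases and for a conjunction of premises, regardless of the number of issues. For clusterings of $k$ objects, the optimal loss is $\frac12\lfloor k^2/4\rfloor$, which is about a quarter of all pairs. We also obtain a characterization of the domains on which the rounded axioms can be satisfied.

**Theorem 3.** *The following statements are equivalent for a domain $X$.*

1. *$X$ is well-graded.*
2. *Every profile admits a feasible outcome that satisfies Droop-sPJR.*
3. *Every profile admits a feasible outcome that satisfies sPJR.*
4. *Every profile with two voters of equal weight admits a feasible outcome that satisfies sPJR.*

*Proof.* Assume (1). If $\gamma=0$, then $L=0$ and (2) is trivial. If $\gamma=1$, Theorem 2 with $\beta=1$ yields an outcome $x$ with $u(S,x)\ge\alpha(S)(L+1)-1$ for all $S$. When $\alpha(S)>\ell/(L+1)$, the integer $u(S,x)$ thus exceeds $\ell-1$, which proves (2).

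The implications from (2) to (3) and from (3) to (4) are immediate. Finally, if $\gamma\ge2$, sPJR demands a utility of $\lfloor\gamma/2\rfloor\ge1$ for both voters in Proposition 1. Hence, (4) implies (1). ∎

The Droop quota cannot be improved. If the condition $\alpha(S)>\ell/(L+1)$ is relaxed to a weak inequality, Proposition 1 provides a counterexample for every domain with gap $1$.

For rankings, Theorems 2 and 3 show that Droop-sPJR can be satisfied by a ranking that lies between two input rankings. By Proposition 2(2), the same holds when all rankings, including the output, must be induced by linear scoring models on a given batch of items, provided that the pairs of items define distinct hyperplanes. In contrast to the setting of Baharav et al. [2026], the chosen model depends on the batch.

If randomization is allowed, the loss disappears and two outcomes are enough.

**Corollary 1.** *Every profile admits the following lotteries, each of which has an exactly proportional mean.*

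1. *A lottery over at most two ballots.*
2. *A lottery over one unanimous feasible outcome or two neighboring ones. Each outcome in its support has loss at most $\gamma$, and it satisfies sPJR if $X$ is well-graded.*

*Proof.* For (1), apply Theorem 1 to the segment from $b_i$ to $b_j$. For (2), apply it to the piecewise linear path along a chain from $b_i$ to $b_j$. An outcome in the support has distance at most $\gamma$ from the mean, and distance less than $1$ if $\gamma\le1$. The claims about these outcomes follow from (U1) and the integrality of utilities. ∎

Both lotteries can be found by linear programming over the $O(n^2m)$ segments in question, because the capacities of $G_x$ are affine in $x$.

When there are as many voters as issues, every voter can be made responsible for one issue.

**Corollary 2.** *Let $X$ be well-graded and let $b_1,\dots,b_m\in X$. Then there are $x\in X$ and a bijection $\pi\colon\{1,\dots,m\}\to E$ such that $x$ agrees with $b_i$ on issue $\pi(i)$ for every $i$.*

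*Proof.* Give all voters weight $1/m$. By Theorem 2, there is a feasible outcome at which every group $S$ wins at least $|S|-\frac12$ of the $m$ issues, and thus at least $|S|$. The bijection exists by Hall's theorem. ∎

The topes of a simple oriented matroid form a well-graded family [Björner et al., 1999, Proposition 4.2.3]. Hence, the side conditions that Cho et al. [2025] impose for uniform oriented matroids are not needed when the rank is at least two.

**Remark 1.** Issues may have different positive weights. If distances, utilities, $\delta$, and $L$ are all computed with these weights, the proofs of Theorems 1 and 2 apply without change, because every inequality about issues was verified one issue at a time.

**Remark 2.** Theorem 1 does not use that the ballots are feasible. This gives a guarantee when each ballot $b_i$ is only within distance $\rho$ of some $p_i\in X$: there is a feasible outcome at which every group $S$ wins at least $\alpha(S)m-\gamma/2-2\rho$ issues.

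To see this, take $i$ and $j$ from Theorem 1. Consider the piecewise linear path from $b_i$ to $p_i$, along a chain to $p_j$, and on to $b_j$. Move it into $\operatorname{box}(\{i,j\})$ by resetting every coordinate on which $b_i$ and $b_j$ agree to their common answer. Points of the middle part move by at most $2\rho$, and points of the first and last parts stay within distance $\rho$ of $p_i$ and $p_j$, respectively. The exactly proportional point on the new path is thus within distance $\gamma/2+2\rho$ of $X$. Rounding it to a nearest feasible outcome costs each group at most this many issues.

**Remark 3.** If the gap is bounded by a constant, the betweenness oracle can be implemented in polynomial time with a feasibility test, by trying all changes of at most $\gamma$ issues. For domains given by arbitrary propositional formulas, however, attaining the optimal loss is NP-hard.

Given a formula $\psi$ on $k$ variables, let $X\subseteq\{0,1\}^{2k}$ consist of the two constant outcomes and all outcomes $(z,\bar z)$ such that $z$ satisfies $\psi$, where $\bar z$ is the complement of $z$. If $\psi$ is satisfiable, no two complementary outcomes are neighbors, so $\gamma<2k$. When two voters of equal weight report the constant outcomes, both of these outcomes have loss $k>\gamma/2$. Any feasible outcome with loss at most $\gamma/2$ therefore encodes a satisfying assignment.

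## 6 Conclusion

We have determined how proportionally binary issues can be decided under any logical constraint. The optimal additive loss is half the gap of the domain, and it is already forced by two voters. In particular, sPJR and its Droop variant are always satisfiable exactly on the well-graded domains. The reason is that blocs are subtrees of a common tree, so that a compromise between two suitable voters serves all groups at once.

Three questions remain. First, it would be interesting to determine the best guarantees for individual members of cohesive groups in terms of the domain. Second, our lower bound relies on respecting unanimous decisions. The upper bound $\gamma/2$ remains valid without this requirement, but it need not be tight for every domain. Third, our arguments use that a divided group wins an issue under every outcome. This fails for issues with three or more unordered answers, and we do not know which parameter of the domain replaces the gap in that setting.
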